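\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title{Wiles defect of fusion rings and the integral form of Gepner's conjecture}
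\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gepner conjectured that the fusion ring of every rational conformal field theory is the Jacobian ring of a potential, and in particular a complete intersection. This is known in characteristic zero. We show that over the integers even the complete intersection property fails.

The fusion ring of the Drinfeld double of a finite group $G$ is a local complete intersection if and only if $G$ is abelian. More precisely, for any twist of order prime to $p$, the principal $p$-component of the fusion ring is a complete intersection if and only if $p$ does not divide the order of the commutator subgroup of $G$. For $G$ of odd order and an arbitrary twist, the fusion ring is a local complete intersection if and only if every simple object is invertible. The main tool is the numerical criterion of Wiles and Lenstra, which lets the complete intersection property descend from the fusion ring to the centre of the group ring.
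\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The fusion ring $K$ of a rational conformal field theory is the Grothendieck ring of its modular tensor category. It is commutative, and finite free over $\Z$. Gepner \cite{Gepner} discovered that for the Wess--Zumino--Witten (WZW) models of type $A$ it has a presentation
\begin{equation}\label{eq:potential}
K\cong \Z[x_1,\dots,x_n]\Big/\Big(\frac{\partial V}{\partial x_1},\dots,\frac{\partial V}{\partial x_n}\Big),
\end{equation}
where $V\in\Q[x_1,\dots,x_n]$ has integral partial derivatives. He conjectured that every rational conformal field theory has a \emph{fusion potential}. Potentials were then found in type $C$ \cite{BMRS,GS}, and one-variable potentials were studied by Di Francesco and Zuber \cite{DZ}. Aharony \cite{Aharony} constructed a potential for every theory after extending scalars to a field of characteristic zero.

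That extension of scalars loses a great deal, since $K\otimes\C$ is just a product of copies of $\C$. Bouwknegt and Ridout \cite{BR} stressed that applications need presentations over $\Z$. For instance, Braun's computation of twisted $K$-theory \cite{Braun} uses the complete intersection property of the integral fusion ring. Over $\Z$, Gepner's conjecture contains two assertions, the first of which implies the second:
\begin{description}
\item[(i)] $K$ has an integral potential, that is, a presentation \eqref{eq:potential};
\item[(ii)] $K$ is a local complete intersection.
\end{description}
The earlier work on integral presentations that we know of concerns WZW models; besides the papers above, see Douglas \cite{Douglas}. In this paper we show that (ii) is false for general rational conformal field theories, and we determine exactly when it holds in two large families.

\subsection{Statement of the results}

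Let $G$ be a finite group and $\omega\in H^3(G,\C^\times)$. Write $\cZ(G,\omega)$ for the Drinfeld centre of $\mathrm{Vec}_G^\omega$, that is, the category of modules over the twisted Drinfeld double \cite{DPR}, and $K(G,\omega)$ for its fusion ring. These modular categories describe orbifolds of holomorphic theories \cite{DVVV}. By Evans and Gannon \cite{EG}, each of them is the representation category of a completely rational conformal net, and also of a completely rational vertex operator algebra if $G$ is solvable.

\begin{theorem}\label{thm:intro}
For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item $K(G,1)$ has an integral potential;
\item $K(G,1)$ is a local complete intersection;
\item $G$ is abelian.
\end{enumerate}
\end{theorem}

Thus every non-abelian finite group gives a counterexample to (ii). Theorem \ref{thm:intro} is a particular case of a statement at one prime. The \emph{principal $p$-component} of $K(G,\omega)$ is its completion at the maximal ideal of elements whose dimension is divisible by $p$. We prove in Theorem \ref{thm:main} that, if the order of $\omega$ is prime to $p$, this component is a complete intersection if and only if $p\nmid|[G,G]|$.

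For groups of odd order we need no condition on the twist.

\begin{theorem}\label{thm:odd}
Let $G$ have odd order and let $\omega$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $K(G,\omega)$ has an integral potential;
\item $K(G,\omega)$ is a local complete intersection;
\item every simple object of $\cZ(G,\omega)$ is invertible.
\end{enumerate}
\end{theorem}

The failure of (ii) can be arbitrarily large. In any presentation of $K(S_3^k,1)$ over $\Z$, the number of relations exceeds the number of generators by at least $5k$ (Proposition \ref{prop:S3}).

\subsection{Ideas of the proofs}

Let $T$ be a reduced finite flat local $\Z_p$-algebra with an augmentation to $\Z_p$. It has a cotangent space $\Phi(T)$ and a congruence module $\Psi(T)$. The difference of their lengths is the \emph{Wiles defect} $\delta(T)$. By Wiles and Lenstra it is non-negative, and it vanishes exactly for complete intersections.

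We apply this to $K(G,\omega)$, augmented by the dimension. The cotangent space is hard to compute, but the congruence module is visibly $\Z_p/|G|^2$. The ring has two quotients: the ring $R_P$ of virtual characters of $G$ restricted to a Sylow $p$-subgroup $P$, and the centre $Z(\Z_pG)$ of the group ring. Each has congruence module $\Z_p/|G|$, and they contribute independently to the cotangent space. This gives
\[
\delta(K(G,\omega)\otimes\Z_p)\ \ge\ \delta(R_P\otimes\Z_p)+\delta(Z(\Z_pG)).
\]
The complete intersection property does not usually pass to quotients, but by this inequality it passes to the centre of the principal block of $G$. That centre is not even Gorenstein when $p$ divides $|[G,G]|$.

When $p$ divides the order of $\omega$, our construction of the first quotient is not available. For Theorem \ref{thm:odd} we use the duality involution instead. In a complete intersection, its fixed locus is flat over $\Z_p$. For groups of odd order this forces duality to act by $-1$ on the cotangent space, and we obtain a contradiction from a suitable grading.

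\subsection{Scope of the results}

Theorem \ref{thm:intro} settles (ii), as an assertion about all rational conformal field theories, in the negative. It has no bearing on the same question for WZW models. We do not classify all twisted doubles: our results leave undecided the pairs $(G,\omega)$ in which $G$ has even order, $\omega\ne1$, and every prime divisor of $|[G,G]|$ divides the order of $\omega$.

\subsection{Plan of the paper}

The commutative algebra is in \S\ref{sec:defect}. In \S\ref{sec:fusion} we recall the categories $\cZ(G,\omega)$, and in \S\ref{sec:quotients} we construct and study the two quotients. Theorem \ref{thm:intro} is proved in \S\ref{sec:main} and Theorem \ref{thm:odd} in \S\ref{sec:odd}. In \S\ref{sec:S3} we treat $G=S_3$ directly from its fusion rules.

\subsection{Notation}

Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, and $\ell$ denotes length over $\Z_p$. We write $\mu_m\subset\C^\times$ for the $m$-th roots of unity, $R(G)$ for the character ring of $G$, $C_G(g)$ for a centralizer, and $Z(-)$ for the centre of a group or a ring.

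A Noetherian ring is a local complete intersection if its completions at all maximal ideals are complete intersections. A ring $\Z[x_1,\dots,x_n]/(f_1,\dots,f_n)$ that is finite free over $\Z$ has this property. We will use the standard fact that an Artinian complete intersection of embedding dimension $r$ has length at least $2^r$.

\section{The Wiles defect and two tests for complete intersections}\label{sec:defect}

By an \emph{augmented algebra} we mean a commutative $\Z_p$-algebra $T$, finite free over $\Z_p$ and with $T[1/p]$ reduced, together with a $\Z_p$-algebra map $\lambda\colon T\to\Z_p$. Morphisms commute with the augmentations. We do not require $T$ to be local, and we write $T_\lambda$ for the local factor of $T$ through which $\lambda$ factors. With $I=\ker\lambda$, put
\[
\Phi(T)=I/I^2,\qquad \Psi(T)=\Z_p/\lambda(\Ann_T I).
\]
Both modules are finite and depend only on $T_\lambda$. If $\fm=\lambda^{-1}(p\Z_p)$, then $\Phi(T)\otimes\F_p=\fm/(\fm^2+pT)$. The following terminology is that of \cite{TU,BKM}.

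\begin{definition}
The \emph{Wiles defect} of $T$ is $\delta(T)=\ell(\Phi(T))-\ell(\Psi(T))$.
\end{definition}

\begin{theorem}[Wiles \cite{Wiles}, Lenstra \cite{Lenstra}]\label{thm:WL}
One has $\delta(T)\ge0$, with equality if and only if $T_\lambda$ is a complete intersection.
\end{theorem}

\subsection{Descent to a pair of quotients}

B\"ockle, Khare and Manning \cite{BKM} prove that the defect is additive for tensor products. We need an inequality of the same shape for algebras that need not decompose.

\begin{proposition}\label{prop:descent}
Let $\alpha\colon T\onto T_1$ and $\beta\colon T\onto T_2$ be surjections of augmented algebras. Suppose that
\begin{enumerate}
\item there is a subalgebra $S\subset T$ with $\alpha(S)=T_1$ and $\beta(S)=\Z_p\cdot1$;
\item $\ell(\Psi(T))=\ell(\Psi(T_1))+\ell(\Psi(T_2))$.
\end{enumerate}
Then $\delta(T)\ge\delta(T_1)+\delta(T_2)$. In particular, if $T_\lambda$ is a complete intersection, so are $(T_1)_\lambda$ and $(T_2)_\lambda$.
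\end{proposition}

\begin{proof}
Let $I$, $I_1$, $I_2$ be the augmentation ideals. By (1) we have $\alpha(S\cap I)=I_1$ and $\beta(S\cap I)=0$. So the image of
\[
\Phi(T)\longrightarrow\Phi(T_1)\oplus\Phi(T_2)
\]
contains $\Phi(T_1)\oplus0$. The image also projects onto $\Phi(T_2)$, since $\beta(I)=I_2$. Hence the map is surjective, and (2) gives the inequality. The last assertion follows from Theorem \ref{thm:WL}.
\end{proof}

\subsection{Complete intersections with an involution}

\begin{proposition}\label{prop:involution}
Let $p$ be odd and let $\sigma$ be an automorphism of an augmented algebra $T$ with $\sigma^2=1$. Let $s$ be the number of $\sigma$-invariant $\Z_p$-algebra maps $T\to\overline\Q_p$, and let $r_+$ be the dimension of the $\sigma$-invariants in $\Phi(T)\otimes\F_p$. If $T_\lambda$ is a complete intersection, then $2^{r_+}\le s$.
\end{proposition}

\begin{proof}
We may replace $T$ by $T_\lambda$, which can only decrease $s$. Since $p$ is odd, there are eigenvectors $x_1,\dots,x_r\in\ker\lambda$ of $\sigma$ that lift a basis of $\Phi(T)\otimes\F_p$. Order them so that the first $r_+$ are invariant and the others are anti-invariant. They define a $\sigma$-equivariant surjection
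\[
\Z_p[[X_1,\dots,X_r]]\onto T,
\]
whose kernel $J$ lies in $(X)^2+p(X)$. As $T$ is a complete intersection of dimension one, $J$ is minimally generated by $r$ elements $f_1,\dots,f_r$. We may take these to be eigenvectors too.

The linear parts of the $f_j$ span a submodule of $(X)/(X)^2$ with finite quotient $\Phi(T)$. So they form a basis of $(X)/(X)^2\otimes\Q_p$, and exactly $r_+$ of the $f_j$ are invariant. The anti-invariant ones lie in the ideal $(X_{r_++1},\dots,X_r)$. Therefore
\[
T'=T/(x_{r_++1},\dots,x_r)
\]
is the quotient of $\Z_p[[X_1,\dots,X_{r_+}]]$ by $r_+$ elements. As $T'$ is finite over $\Z_p$, these elements together with $p$ form a system of parameters, hence a regular sequence. Thus $T'$ is free over $\Z_p$, and $T'/p$ is an Artinian complete intersection of embedding dimension $r_+$. So the rank of $T'$ is at least $2^{r_+}$.

On the other hand, $T'[1/p]$ is a quotient of a product of fields, and $\sigma$ acts trivially on it. So the rank of $T'$ is at most $s$.
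\end{proof}

\section{Fusion rings of finite groups}\label{sec:fusion}

This section collects standard facts; see \cite{EGNO} and \cite{DPR}.

\subsection{Integral fusion rings}\label{subsec:integral}

Let $K$ be a commutative fusion ring. It has a distinguished basis containing $1$, which is permuted by the duality automorphism $X\mapsto X^*$, and $K\otimes\Q$ is reduced. If $t\colon K\to\Z$ is the coefficient of $1$, then $t(XY^*)=\delta_{X,Y}$ for basis elements $X,Y$.

We call $K$ \emph{integral} if the Frobenius--Perron dimension $d$ takes values in $\Z$. Then $d$ makes $K\otimes\Z_p$ an augmented algebra. Its local factor $K^{(p)}=(K\otimes\Z_p)_d$ is the principal $p$-component of $K$. The regular element $\reg=\sum_Xd(X)X$ satisfies $x\cdot\reg=d(x)\,\reg$ for all $x\in K$.

\begin{lemma}\label{lem:reg}
Let $K$ be a commutative integral fusion ring.
\begin{enumerate}
\item $\Psi(K\otimes\Z_p)=\Z_p/\big(\sum_Xd(X)^2\big)$.
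\item The socle of $K^{(p)}/p$ is spanned by $\reg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K\otimes\Q_p$ is a product of fields, the annihilator of $\ker d$ has rank one. It contains $\reg$, and $t(\reg)=1$, so it is $\Z_p\cdot\reg$. This proves (1).

Let $\fm\subset K/p$ be the kernel of $d$ modulo $p$. The socle of $K^{(p)}/p$ is the annihilator of $\fm$ in $K/p$. It is orthogonal to $\fm$ for the perfect pairing $t(xy)$, so it has dimension at most one, and it contains $\reg\ne0$.
\end{proof}

\subsection{Twisted doubles}\label{subsec:double}

Let $m$ be the order of $\omega$. By the Kummer sequence, $\omega$ is represented by a normalized cocycle with values in $\mu_m$, and we fix one.

An object of $\cZ(G,\omega)$ is a finite-dimensional $G$-graded vector space $V=\bigoplus_gV_g$ with linear automorphisms $T_x$, for $x\in G$, such that $T_1=1$, $T_xV_g=V_{xgx^{-1}}$ and
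\begin{equation}\label{eq:theta}
T_xT_y=\theta(x,y;g)\,T_{xy}\qquad\text{on }V_g.
\end{equation}
The tensor product of $V$ and $W$ is $V\otimes W$, with $V_g\otimes W_h$ in degree $gh$ and
\begin{equation}\label{eq:gamma}
T_x=\gamma(x;g,h)\,T_x\otimes T_x\qquad\text{on }V_g\otimes W_h.
\end{equation}
The functions $\theta$ and $\gamma$ are products of values of the cocycle and their inverses. We need only the following facts.
\begin{itemize}
\item $\theta$ and $\gamma$ take values in $\mu_m$, and $\theta$ is a $2$-cocycle of $G$ with values in $\Map(G,\mu_m)$, on which $G$ acts by conjugation.
\item $\theta(x,y;1)=\gamma(x;1,1)=1$. So the objects concentrated in degree $1$ are the representations of $G$, and $R(G)$ is a subring of $K(G,\omega)$.
\item The functor $V\mapsto V_g$ identifies the objects supported on the conjugacy class of $g$ with the projective representations of $C_G(g)$ with multiplier $\theta(-,-;g)$. The dual of such an object is supported on the class of $g^{-1}$.
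\item $K(G,\omega)$ is commutative and integral, with $d(V)=\dim_\C V$ and $\sum_Xd(X)^2=|G|^2$.
\end{itemize}
By Lemma \ref{lem:reg},
\begin{equation}\label{eq:PsiK}
\ell\big(\Psi(K(G,\omega)\otimes\Z_p)\big)=2v_p(|G|).
\end{equation}

\section{Two quotients of the fusion ring}\label{sec:quotients}

In this section $K=K(G,\omega)$, and the order $m$ of $\omega$ is prime to $p$. We fix a Sylow $p$-subgroup $P$ of $G$.

\subsection{Restriction to a Sylow subgroup}\label{subsec:Sylow}

Let $R_P\subset R(P)$ be the image of the restriction map $R(G)\to R(P)$. We augment $R_P\otimes\Z_p$ by the degree.

The cohomology of $P$ in positive degrees vanishes on any module killed by $m$. So there is a function $\varepsilon\colon P\times G\to\mu_m$ with
\[
\theta(x,y;g)=\varepsilon(x;ygy^{-1})\,\varepsilon(y;g)\,\varepsilon(xy;g)^{-1}\qquad(x,y\in P).
\]
For an object $V$ and $x\in P$, put $T'_x=\varepsilon(x;g)^{-1}T_x$ on $V_g$. By \eqref{eq:theta}, $x\mapsto T'_x$ is a linear representation of $P$ on $V$. Let $\chi_V$ be its character. If $\omega=1$, this is simply the restriction of the action of $G$ on $V$.

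\begin{lemma}\label{lem:alpha}
The map $V\mapsto\chi_V$ defines a ring homomorphism $\alpha\colon K\to R_P$, which agrees on $R(G)$ with restriction. Moreover $\ell(\Psi(R_P\otimes\Z_p))=v_p(|G|)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, on $V_g\otimes W_h$ we have
\[
T'_x=c(x;g,h)\,T'_x\otimes T'_x,
\]
where $c$ takes values in $\mu_m$ and does not depend on $V$ or $W$. Both $T'$ and $T'\otimes T'$ are representations of $P$. Taking $V$ and $W$ with all graded pieces non-zero, we see that $c$ is a $1$-cocycle of $P$ with values in $\Map(G\times G,\mu_m)$. It is therefore a coboundary:
\[
c(x;g,h)=b(xgx^{-1},xhx^{-1})\,b(g,h)^{-1}.
\]
Multiplication by $b(g,h)$ on $V_g\otimes W_h$ is an isomorphism between the two representations. So $\alpha\colon K\to R(P)$ is a ring homomorphism. The function $\varepsilon(-;1)$ is a homomorphism $P\to\mu_m$, hence trivial, so $\alpha$ is restriction on $R(G)$.

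Next we show that $\chi_V\in R_P$. For $x\in P$,
\[
\chi_V(x)=\sum_{g\in C_G(x)}\tr(T'_x\mid V_g).
\]
On each $V_g$ in this sum, $T'_x$ has $p$-power order and differs from $T_x$ by a scalar of order prime to $p$. So $T'_x$ is the $p$-part of the finite order operator $T_x$ on $V_g$. Suppose that $u\in G$ and that $x'=uxu^{-1}$ lies in $P$. By \eqref{eq:theta}, the operators $T_uT_xT_u^{-1}$ and $T_{x'}$ on $V_{ugu^{-1}}$ differ by a scalar in $\mu_m$, so they have the same $p$-part. Hence $\chi_V(x')=\chi_V(x)$.

We can therefore define a class function $\widetilde\chi$ on $G$ by $\widetilde\chi(g)=\chi_V(x)$, where $x\in P$ is any conjugate of the $p$-part of $g$. On a nilpotent subgroup $H=H_p\times H_{p'}$, this function is the inflation of a character of $H_p$. By Brauer's characterization of characters \cite[\S11.1]{Serre}, $\widetilde\chi$ lies in $R(G)$. Its restriction to $P$ is $\chi_V$.

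Finally, let $\rho\in R_P$ be the restriction of the regular character of $G$. It annihilates the augmentation ideal and has degree $|G|$. Conversely, let $\psi\in R_P\otimes\Z_p$ annihilate the augmentation ideal. Then $\psi\cdot(\rho-|G|)=0$, that is, $\psi(1)\rho=|G|\psi$. Comparing multiplicities of the trivial character of $P$ gives $\psi(1)\in|P|\Z_p$. This proves the last assertion.
\end{proof}

\subsection{The centre of the group ring}

We augment $Z(\Z_pG)$ by $g\mapsto1$. Its local factor $Z(\Z_pG)_\lambda$ is the centre of the principal block.

\begin{lemma}\label{lem:beta}
The map $V\mapsto\sum_g(\dim V_g)\,g$ defines a surjection of augmented algebras $\beta\colon K\otimes\Z_p\onto Z(\Z_pG)$, which sends $R(G)$ to scalars. Moreover $\ell(\Psi(Z(\Z_pG)))=v_p(|G|)$.
\end{lemma}

\begin{proof}
It is clear that $\beta$ is a morphism of augmented algebras and sends $R(G)$ to scalars. Let $g\in G$, and let $Q$ be a Sylow $p$-subgroup of $C_G(g)$. Since $H^2(Q,\mu_m)=0$, the group $Q$ has a one-dimensional projective representation with multiplier $\theta(-,-;g)$. Inducing it to $C_G(g)$ gives an object $V$ supported on the class of $g$ with
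\begin{equation}\label{eq:primetop}
\dim V_g=[C_G(g):Q].
\end{equation}
Then $\beta(V)$ is a $p$-adic unit times the class sum of $g$. So $\beta$ is surjective.

The annihilator of the augmentation ideal of $Z(\Z_pG)$ has rank one and contains the primitive element $\sum_gg$, whose augmentation is $|G|$. This gives the last assertion.
\end{proof}

The next statement is known in block theory; see Okuyama and Tsushima \cite{OT}. The case we need has a short proof.

\begin{proposition}\label{prop:block}
If $Z(\Z_pG)_\lambda$ is Gorenstein, then $p$ does not divide $|[G,G]|$.
\end{proposition}

\begin{proof}
Let $e$ be the idempotent of the factor $Z(\Z_pG)_\lambda$, and put $A=\F_pG\,e$. The class sums form a basis of the centre of the group ring over both $\Z_p$ and $\F_p$. So $Z(A)=Z(\Z_pG)_\lambda/p$. This is a Gorenstein Artinian local ring with residue field $\F_p$; let $\fn$ be its maximal ideal.

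Let $t$ be the coefficient of $1\in G$. The symmetric bilinear form $t(ab)$ on $A$ is non-degenerate, and $Z(A)$ is the orthogonal complement of the span $[A,A]$ of the commutators $ab-ba$. The element $\nu=\sum_gg$ spans the socle of $Z(A)$, so it lies in every non-zero ideal of $Z(A)$. The radical of the form restricted to $Z(A)$ is an ideal on which $t$ vanishes. Since $t(\nu)=1$, this radical is zero. Hence
\begin{equation}\label{eq:split}
A=Z(A)\oplus[A,A].
\end{equation}

Let $\overline A$ be the quotient of $A$ by its Jacobson radical. The image of $Z(A)$ in $\overline A$ is $\F_p$, so $\overline A/[\overline A,\overline A]$ has dimension at most one by \eqref{eq:split}. Each simple factor of $\overline A$ is a matrix algebra over a finite field, and contributes at least one dimension to this quotient. So $\overline A$ is simple. As $A$ has an augmentation, $\overline A=\F_p$, and the augmentation ideal $\fa$ of $A$ is nilpotent.

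Now $A=\F_p\oplus\fa$ gives $[A,A]\subset\fa^2$, so $\fa=\fn+\fa^2$ by \eqref{eq:split}. Thus $A$ is generated by the central elements in $\fn$, and is commutative. The homomorphism $G\to A^\times$, $g\mapsto ge$, therefore kills $[G,G]$. But $A$ is a non-zero projective $\F_pG$-module, so it is free over every subgroup of order $p$. No element of order $p$ can then act trivially on it.
\end{proof}

\section{Wiles defect of twisted doubles}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, let $\omega\in H^3(G,\C^\times)$ have order prime to $p$, and put $K=K(G,\omega)$. Then
\begin{equation}\label{eq:main}
\delta(K\otimes\Z_p)\ \ge\ \delta(R_P\otimes\Z_p)+\delta(Z(\Z_pG)).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item $K^{(p)}$ is a complete intersection;
\item $p$ does not divide $|[G,G]|$;
\item $P$ is abelian and $K^{(p)}\cong\Z_p[P\times\widehat P]$, where $\widehat P$ is the character group of $P$.
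\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:descent} to the maps $\alpha$ and $\beta$ of Lemmas \ref{lem:alpha} and \ref{lem:beta}, with $S=R(G)\otimes\Z_p$. Its first hypothesis is part of those lemmas, and its second follows from them and \eqref{eq:PsiK}. This proves \eqref{eq:main}.

(1)$\Rightarrow$(2). By Proposition \ref{prop:descent}, $Z(\Z_pG)_\lambda$ is a complete intersection, hence Gorenstein. Now apply Proposition \ref{prop:block}.

(2)$\Rightarrow$(3). The group $P$ maps isomorphically onto the Sylow $p$-subgroup of $G/[G,G]$. So $P$ is abelian, and there is a homomorphism $\pi\colon G\to P$ that is the identity on $P$. Through $\pi$, every object $V$ is graded by $P$. This grading is preserved by the operators $T'_x$ of \S\ref{subsec:Sylow}, and by the isomorphisms constructed in the proof of Lemma \ref{lem:alpha}. Viewing $V$ as a $P$-graded representation of $P$ thus gives a morphism of augmented algebras
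\[
\varphi\colon K\otimes\Z_p\longrightarrow\Z_p[P\times\widehat P].
\]
The target is local, so $\varphi$ factors through $K^{(p)}$.

We claim that $\varphi$ is surjective. Its image contains $\widehat P$, because every character of $P$ extends to $G$ through $\pi$. For $g\in P$ we have $P\subset C_G(g)$, so the class of $g$ has size prime to $p$. By \eqref{eq:primetop}, there is an object $V$ supported on this class whose dimension is prime to $p$. Then $\varphi(V)=g\cdot u$, where $u\in\Z_p[\widehat P]$ has augmentation $\dim V$. So $u$ is a unit of the local ring $\Z_p[\widehat P]$, and $g$ lies in the image. This proves the claim.

By surjectivity, $\varphi(\reg)$ annihilates the augmentation ideal of $\Z_p[P\times\widehat P]$. Its augmentation is $|G|^2$. Hence
\[
\varphi(\reg)=[G:P]^2\sum_{a\in P\times\widehat P}a,
\]
which is non-zero modulo $p$. By Lemma \ref{lem:reg}(2), $\varphi$ is injective on $K^{(p)}/p$. So $K^{(p)}\to\Z_p[P\times\widehat P]$ is a surjection of free $\Z_p$-modules of the same rank, and is an isomorphism.

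(3)$\Rightarrow$(1). The group ring of a finite abelian group is a tensor product of rings $\Z_p[x]/(x^n-1)$.
\end{proof}

\begin{corollary}\label{cor:twist}
If $K(G,\omega)$ is a local complete intersection, then every prime divisor of $|[G,G]|$ divides the order of $\omega$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Corollary \ref{cor:twist} with $\omega=1$. If $G$ is abelian, then $K(G,1)=\Z[G\times\widehat G]$. The group ring of $\prod_i\Z/n_i$ has the integral potential
\begin{equation}\label{eq:abelian}
V=\sum_i\Big(\frac{x_i^{n_i+1}}{n_i+1}-x_i\Big).
\end{equation}
This proves (3)$\Rightarrow$(1).
\end{proof}

\section{Groups of odd order}\label{sec:odd}

We now allow arbitrary twists. A \emph{faithful grading} of a fusion ring by a finite group is a ring grading in which the basis elements are homogeneous and every degree occurs. Duality inverts degrees.

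\begin{proposition}\label{prop:grading}
Let $K$ be a commutative integral fusion ring in which $1$ is the only self-dual basis element. Let $p$ and $q$ be odd primes, possibly equal. Suppose that $K$ has a faithful grading by $\Z/q$ such that $p\mid d(X)$ for every basis element $X$ of non-zero degree. Then $K^{(p)}$ is not a complete intersection.
\end{proposition}

\begin{proof}
Suppose that it is. Duality permutes both the basis of $K$ and the primitive idempotents of $K\otimes\overline\Q_p$. Computing its trace in these two bases shows that $d$ is the only homomorphism $K\to\overline\Q_p$ invariant under duality. Let $\fm\subset K$ be the kernel of $d$ modulo $p$. By Proposition \ref{prop:involution}, duality has no non-zero invariants on
\[
W=\fm/(\fm^2+pK).
\]

By hypothesis, $\fm$ contains the component $K_a$ of degree $a$ for all $a\ne0$. So $\fm$ is homogeneous, and $W=\bigoplus_aW_a$ is graded. For $w\in W_a$, the element $w+w^*$ is invariant, hence zero. If $a\ne0$, then $w^*\in W_{-a}$ and $-a\ne a$, so $w=0$. Thus $W=W_0$. By Nakayama's lemma, the image of $K_0$ generates $K^{(p)}$ as a $\Z_p$-algebra.

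Let $\zeta\in\overline\Q_p$ be a primitive $q$-th root of unity. The formula $d'(X)=\zeta^{\deg X}d(X)$ defines a homomorphism $d'\colon K\to\Z_p[\zeta]$. It is congruent to $d$ modulo $p$, so it factors through $K^{(p)}$. It agrees with $d$ on $K_0$, so $d'=d$. This contradicts the faithfulness of the grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Put $K=K(G,\omega)$. If (3) holds, then $K$ is the group ring of an abelian group, and (1) follows from \eqref{eq:abelian}. Clearly (1) implies (2). We assume that (3) fails and verify the hypotheses of Proposition \ref{prop:grading}.

In a group of odd order, no element $g\ne1$ is conjugate to its inverse, and no non-trivial irreducible character is real. By \S\ref{subsec:double}, the unit is then the only self-dual simple object. It remains to find the grading.

\smallskip
\emph{Case 1: $G$ is not nilpotent.} By the Feit--Thompson theorem \cite{FT}, $G$ is solvable. As it is not nilpotent, it has a non-central chief factor $L/M$, which is a $p$-group for some odd prime $p$. The centralizer $C$ of $L/M$ is a proper normal subgroup of $G$. So there is a surjection $\pi\colon G\to\Z/q$ that is trivial on $C$, with $q$ an odd prime. It defines a faithful grading of $K$.

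Suppose that the class of $g$ has size prime to $p$. Then $g$ centralizes a Sylow $p$-subgroup $P$ of $G$. The group $P\cap L$ is a Sylow $p$-subgroup of $L$, so it surjects onto $L/M$. Hence $g\in C$ and $\pi(g)=0$. It follows that a simple object of non-zero degree is supported on a class of size divisible by $p$. Its dimension is then divisible by $p$.

\smallskip
\emph{Case 2: $G$ is nilpotent.} Then $G$ is the product of its Sylow subgroups $P$, the class $\omega$ is a product of classes $\omega_P$ inflated from them, and $\cZ(G,\omega)$ is the Deligne product of the categories $\cZ(P,\omega_P)$. Choose a factor $\cC=\cZ(P,\omega_P)$ that has a non-invertible simple object $X$, and let $p$ be the prime dividing $|P|$. Every simple object of $\cC$ has $p$-power dimension. It suffices to find a grading of the required kind on $\cC$, since we can put the other factors in degree zero.

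Let $\Gamma$ be the group of invertible objects of $\cC$. It has odd order, because an element of order two would be self-dual. By Gelaki and Nikshych \cite[Theorem 6.3]{GN}, the universal grading group $U$ of the modular category $\cC$ is isomorphic to the character group of $\Gamma$. In particular, $\cC$ is faithfully graded by an abelian group $U$ with $|U|=|\Gamma|$.

The object $X\otimes X^*$ has degree zero and dimension divisible by $p$, and it contains the unit exactly once. So it contains another invertible object. The degree map $\Gamma\to U$ is therefore not injective, and hence not surjective. Its cokernel has a quotient $\Z/q$ with $q$ an odd prime. In the resulting faithful grading, every simple object of non-zero degree is non-invertible, so its dimension is divisible by $p$.
\end{proof}

The same test applies to character rings.

\begin{corollary}
Let $G$ have odd order. If $Z(G)\cap[G,G]\ne1$, then $R(G)$ is not a local complete intersection. In particular, the character ring of a nilpotent group of odd order is a local complete intersection if and only if the group is abelian.
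\end{corollary}

\begin{proof}
Choose a subgroup $A\subset Z(G)\cap[G,G]$ of prime order $p$. Central characters give a faithful grading of $R(G)$ by $\widehat A$. Suppose that an irreducible character $\chi$ has non-trivial central character $\psi$ on $A$. Its determinant restricts to $\psi^{\chi(1)}$ on $A$, and is trivial on $[G,G]$. So $p\mid\chi(1)$, and Proposition \ref{prop:grading} applies. For the last assertion, every non-trivial normal subgroup of a nilpotent group meets the centre.
\end{proof}

\section{The smallest example}\label{sec:S3}

The ring $K=K(S_3,1)$ has rank $8$. Its basis consists of $1$ and $B$, of dimension $1$; of $C_1,\dots,C_4$, of dimension $2$; and of $D$ and $BD$, of dimension $3$. The well-known fusion rules are
\begin{gather*}
B^2=1,\qquad BC_i=C_i,\qquad C_i^2=1+B+C_i,\qquad C_iC_j=C_k+C_l,\\
C_iD=D+BD,\qquad D^2=1+C_1+C_2+C_3+C_4,
\end{gather*}
where $\{i,j,k,l\}=\{1,2,3,4\}$.

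\begin{proposition}\label{prop:S3}
Take $p=3$.
\begin{enumerate}
\item $\Phi(K\otimes\Z_3)\cong(\Z/3)^4$ and $\delta(K\otimes\Z_3)=2$.
\item The local ring $K^{(3)}/3$ has Hilbert function $(1,4,1)$.
\item If $K(S_3^k,1)\cong\Z[x_1,\dots,x_n]/(f_1,\dots,f_r)$, then $r\ge n+5k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $b$, $c_i$ and $e$ be the classes of $B-1$, $C_i-2$ and $D-3$ in the cotangent space. Linearizing the fusion rules over $\Z_3$ gives the defining relations
\[
b=0,\qquad 3c_i=0,\qquad 2(c_i+c_j)=c_k+c_l,\qquad 6e=c_1+c_2+c_3+c_4.
\]
They are equivalent to $b=3c_i=3e=\sum_ic_i=0$. So the cotangent space is $(\Z/3)^4$. The congruence module is $\Z_3/36$, of length $2$.

(2) The quotient of $K\otimes\Z_3$ by $B+1$ is a direct factor of rank $2$, with basis $1,D$, and the augmentation does not factor through it. So $K^{(3)}/3$ has length at most $6$. It has embedding dimension $4$ by (1), and a one-dimensional socle by Lemma \ref{lem:reg}. The square of its maximal ideal is therefore non-zero, which gives the claim.

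(3) The ring $K(S_3^k,1)$ is the $k$-th tensor power of $K$. So its principal $3$-component modulo $3$ is $A=(K^{(3)}/3)^{\otimes k}$. By (2), $A$ has embedding dimension $4k$, and its Hilbert function in degree $2$ is $k+16\binom k2$. A minimal presentation of $A$ thus needs at least
\[
\binom{4k+1}{2}-k-16\binom k2=9k
\]
relations. For any presentation $A=S/J$ with $S$ regular local, the minimal number of generators of $J$ minus $\dim S$ depends only on $A$ \cite[\S2.3]{BH}. This number is at least $9k-4k$. Reducing the given presentation modulo $3$ and localizing, we obtain $r-n\ge5k$.
\end{proof}

\begin{remark}
Part (1) gives a check of Theorem \ref{thm:intro} for $S_3$ that does not use Theorem \ref{thm:WL}. An Artinian complete intersection of embedding dimension $4$ has length at least $16$, whereas $K$ has rank $8$.
\end{remark}

\begin{remark}
The inequality \eqref{eq:main} can be strict. For $G=S_3$ and $p=3$, the ring $R_P$ is generated by one element and has defect $0$. The ring $Z(\Z_3S_3)$ has cotangent space $(\Z/3)^2$ and defect $1$. The left side of \eqref{eq:main} equals $2$.
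\end{remark}

\begin{remark}
The obstructions found in this paper can be seen in the finite-dimensional algebra $K/p$, and they persist after any extension of $\F_p$. So the conjecture cannot be repaired by replacing $\Z$ with the ring of integers of a number field.
\end{remark}

\end{document}
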